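\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\rk}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title[Positive curvature almost everywhere on $T^1S^4$]
{A short proof that $T^1S^4$ admits positive curvature almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wilhelm found a metric on the unit tangent bundle of $S^4$ whose
sectional curvature is positive off two hypersurfaces. We prove their theorem in
full, including its statements on the zero locus and the isometry group, using one
Riemannian submersion, a few lines about commuting skew matrices, and the
Gauss--Bonnet theorem.
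\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The \emph{zero locus} of a nonnegatively curved manifold is the set of points that
carry a plane of zero sectional curvature. When it has measure zero, the curvature is
said to be positive almost everywhere. Petersen and Wilhelm \cite{PW} gave the first
such metrics on manifolds not then known to carry positive curvature. Wilking
\cite{Wi} later found infinite families, among them the unit tangent bundles $T^1S^n$,
and recent preprints obtain strictly positive curvature on $T^1S^3$ \cite{GFL} and
$T^1S^7$ \cite{LX}. Our aim is a short, self-contained proof of the original theorem.

\begin{thm}[Petersen--Wilhelm]\label{main}
There is a nonnegatively curved metric on $T^1S^4$, positively curved at almost every
point, for which the following hold.
\begin{itemize}
\item[\bf(i)] The identity component of the isometry group is $SO(4)$, and it has a
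subgroup $S^3$ that acts freely.
\item[\bf(ii)] The zero locus consists of two copies of $S^3\times S^3$ meeting in a
copy of $S^2\times S^3$. It is a union of totally geodesic flat $2$--tori.
\end{itemize}
\end{thm}

The proof in \cite{PW} computes the curvature tensor of a deformed metric on $Sp(2)$,
lists its flat planes in an explicit frame, and removes most of them by a second
deformation. The shortest earlier route that we know is Wilking's \cite{Wi}; see also
\cite[Section 5]{Zi}, \cite{Ta1} and \cite[Section 2.2]{DW}. For a homogeneous space
$G/H$ it has four stages. One builds a left invariant metric on $G$ by Cheeger's method
\cite{Ch} and finds its flat planes. One rewrites $G/H$ as a biquotient of $G\times G$
and finds the horizontal spaces of the deformed metric. One solves the resulting
equations. To identify the zero locus exactly, one then uses the theorem that horizontal
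flat planes in a compact Lie group project to flat planes \cite{Wi,Ta2}. Part (i) needs
a further argument.

Here is what replaces these stages. View $T^1S^4$ as the space of orthonormal pairs
$(p,v)$ in $\R^5$, and fix a unit vector $e$. The metric is induced from a biinvariant
one by the multiplication map
\[
SO(4)\times SO(5)\times SO(4)\longrightarrow SO(5)\longrightarrow T^1S^4 .
\]
In a suitable frame the differential of this map is addition of matrices. Its
horizontal space can then be read off, so there is no left invariant metric to analyze
and no doubling. The equations for a flat plane are solved at all points at once, by
following $e$ under two commuting matrices. They force $e\perp p$ or $e\perp v$. For
the converse the theorem on flat planes is not needed: each such point lies on a torus
fixed by two involutions, and Gauss--Bonnet makes this torus flat. Finally, the zero
locus determines the Killing fields. (The $SO(4)$--action is constructed in \cite{PW},
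but an argument excluding other Killing fields is not written out there.)

\rk{Remark} The metric is not new. Up to the choice of scales it is the one in
\cite{PW} and \cite{Wi}, the two outer factors being Cheeger deformations. The three
equations reached in Section 3 are Wilking's, and so is the idea of presenting such
metrics as quotients of biinvariant ones. Similar bookkeeping with skew matrices, for
another metric on a space of $2$--frames, appears in \cite[Section 2]{LX}. Finding
totally geodesic submanifolds as fixed point sets is classical; see \cite{DP} for
closely related examples. What we add is the shorter argument.

\medskip
Section 1 defines the metric, and Section 2 gives its symmetries and flat tori.
Section 3 finds the zero locus, proving almost positivity and part (ii). Section 4
completes part (i). Besides Gauss--Bonnet, we use only these textbook facts.
\begin{itemize}
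\item[\bf(a)] For a biinvariant metric, translates of one-parameter subgroups are
geodesics, and translates of the plane spanned by orthonormal $U,V$ in the Lie algebra
have curvature $\frac14|[U,V]|^2$ \cite[Chapter 3]{CE}.
\item[\bf(b)] In a Riemannian submersion, the curvature of a plane in the base is at
least that of its horizontal lift, and a geodesic with horizontal initial velocity
projects to a geodesic \cite[Chapter 3]{CE}.
\item[\bf(c)] On a compact connected Riemannian manifold, the flows of Killing fields
generate the identity component of the isometry group. An isometry is determined by its
value and differential at one point. Each component of the common fixed point set of a
family of isometries is a totally geodesic submanifold \cite[Chapter II]{Ko}.
\end{itemize}

\section{The metric and its horizontal space}

\noindent\textbf{Notation.}
Write $\R^5=\Hq\oplus\R e$ and
\[
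M=T^1S^4=\{(p,v)\in\R^5\times\R^5 : |p|=|v|=1,\ p\perp v\}.
\]
Matrices act on pairs diagonally. Let $G=SO(5)$, and let $K=SO(4)$ be the stabilizer of
$e$. Give both the biinvariant metric defined by
$\langle X,Y\rangle=-\frac12\operatorname{tr}XY$ on $\g=\mathfrak{so}(5)$. For vectors
$x,y$ put $x\wedge y=xy^T-yx^T$. For a unit vector $q$ let
$\g_q=\{X\in\g: Xq=0\}$. The orthogonal projection of $X\in\g$ to $\g_q$ is
\[
X_q=\Pi X\Pi,\qquad\text{where }\Pi=I-qq^T .
\]
At a point $m=(p,v)$ of $M$ we write $\h=\g_p\cap\g_v$ for the isotropy algebra. Thus
\begin{equation}\label{hperp}
\h^\perp=\{\,x\wedge p+y\wedge v+\lambda\,p\wedge v \ :\ x,y\in\{p,v\}^\perp,\
\lambda\in\R\,\}.
\end{equation}

Give $E=K\times G\times K$ the product metric, choose a point $o=(e,v_0)\in M$, and
define
\[
\Phi\colon E\to M,\qquad \Phi(a,b,c)=abc\cdot o .
\]
Suppose $\Phi(a,b,c)=m=(p,v)$, so that $p=abe$. Then
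\[
(A,X,B)\longmapsto \bigl(A,\ a^{-1}Xa,\ (ab)^{-1}B(ab)\bigr)
\]
is an isometric isomorphism from the Lie algebra $\g_e\oplus\g\oplus\g_p$ onto the Lie
algebra of $E$. Following it by right translation, we identify $T_{(a,b,c)}E$ with
$\g_e\oplus\g\oplus\g_p$. By (a), the geodesic with initial velocity $(A,X,B)$ is
\[
t\longmapsto\bigl(\exp(tA)a,\ a^{-1}\exp(tX)ab,\ (ab)^{-1}\exp(tB)abc\bigr).
\]
Its image under $\Phi$ is $\exp(tA)\exp(tX)\exp(tB)\,m$. In particular,
\begin{equation}\label{dPhi}
d\Phi(A,X,B)=(A+X+B)\,m .
\end{equation}

\begin{prop}\label{metric}
There is a nonnegatively curved metric on $M$ for which $\Phi$ is a Riemannian
submersion. At $m=(p,v)$ it has the following properties.
\begin{itemize}
\item[\bf(i)] The squared length of $w\in T_mM$ is the minimum of $|A|^2+|X|^2+|B|^2$
over all $(A,X,B)\in\g_e\oplus\g\oplus\g_p$ with $(A+X+B)m=w$.
\item[\bf(ii)] The horizontal vectors over $m$ are the triples $(X_e,X,X_p)$ with
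$X\in\h^\perp$.
\item[\bf(iii)] For $X\in\h^\perp$, the curve $\exp(tX_e)\exp(tX)\exp(tX_p)\,m$ is a
geodesic.
\end{itemize}
\end{prop}

\begin{proof}
Since $G$ is transitive on $M$, the map $\Phi$ and its differential \eqref{dPhi} are
onto. The quotient norm that $d\Phi$ induces on $T_mM$ is the one in (i), which depends
only on $m$. Local sections of $\Phi$ show that it is smooth in $m$. This defines the
metric, and its curvature is nonnegative by (a) and (b).

The kernel of \eqref{dPhi} is spanned by the triples $(U,-U,0)$, $(0,-V,V)$ and
$(0,W,0)$ with $U\in\g_e$, $V\in\g_p$ and $W\in\h$. A triple $(A,X,B)$ is orthogonal to
these exactly when $A=X_e$, $B=X_p$ and $X\perp\h$. This is (ii), and (iii) follows
from (b).
\end{proof}

\section{Symmetries and their fixed point sets}

\begin{prop}\label{sym}\mbox{}
\begin{itemize}
\item[\bf(i)] If $R\in O(5)$ and $Re=\pm e$, then $(p,v)\mapsto(\pm Rp,\pm Rv)$ is an
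isometry of $M$ for all four choices of signs.
\item[\bf(ii)] $K$ acts effectively by isometries, and the subgroup $S^3\subset K$ of
left multiplications by unit quaternions acts freely.
\item[\bf(iii)] If $P$ and $Q$ are orthogonal $2$--planes in $\R^5$, one of which
contains $e$, then $T_{P,Q}=\{(p,v)\in M: p\in P,\ v\in Q\}$ is a totally geodesic flat
torus.
\end{itemize}
\end{prop}

\begin{proof}
(i) Call the map $f$. Its differential sends $Xm$ to $(RXR^{-1})f(m)$. Conjugation by
$R$ is an isometry of $\g$ that preserves $\g_e$ and takes $\g_p$ to $\g_{\pm Rp}$. So
$f$ preserves the lengths given by Proposition \ref{metric}(i).

(ii) The action is clearly effective, and it is isometric by (i). An element
$\neq1$ of $S^3$ fixes only the line $\R e$ in $\R^5$, so it fixes no orthonormal pair.

(iii) Let $R_P$ be $I$ on $P$ and $-I$ on $P^\perp$, and define $R_Q$ likewise. Both
send $e$ to $\pm e$. Hence
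\[
(p,v)\mapsto(R_Pp,-R_Pv)\qquad\text{and}\qquad(p,v)\mapsto(-R_Qp,R_Qv)
\]
are isometries. Their common fixed point set is the torus $T_{P,Q}$, which is therefore
totally geodesic. Its Gauss curvature is then nonnegative, and it integrates to zero by
Gauss--Bonnet. So it vanishes identically.
\end{proof}

\section{Zero curvatures of $M$}

Set
\[
Z_1=\{(p,v)\in M: p\perp e\},\qquad Z_2=\{(p,v)\in M: v\perp e\},\qquad N=Z_1\cap Z_2 .
\]

\begin{prop}\label{zero}\mbox{}
\begin{itemize}
\item[\bf(i)] Every point with a plane of zero curvature lies in $Z_1\cup Z_2$.
\item[\bf(ii)] Every point of $Z_1\cup Z_2$ lies on one of the flat tori $T_{P,Q}$.
\item[\bf(iii)] $Z_1$ and $Z_2$ are closed hypersurfaces diffeomorphic to
$S^3\times S^3$, and $N$ is diffeomorphic to $S^2\times S^3$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose a plane at $(p,v)$ has zero curvature. By (a) and (b), its horizontal lift
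is spanned by two commuting triples. By Proposition \ref{metric}(ii) there is thus a
$2$--dimensional subspace $\sigma\subset\h^\perp$ with
\[
[X,Y]=[X_e,Y_e]=[X_p,Y_p]=0\qquad\text{for all }X,Y\in\sigma .
\]
For any unit vector $q$, skew symmetry gives $\Pi Xq=Xq$ and $q^TY\Pi=-(Yq)^T$. Hence
$X_qY_q=\Pi X(I-qq^T)Y\Pi=\Pi XY\Pi+(Xq)(Yq)^T$, and so
\[
[X_q,Y_q]=[X,Y]_q+Xq\wedge Yq .
\]
Our three equations therefore become
\[
[X,Y]=0,\qquad Xe\wedge Ye=0,\qquad Xp\wedge Yp=0\qquad\text{for all }X,Y\in\sigma .
\]
By the last two, we can choose nonzero $X,Y\in\sigma$, possibly proportional, with
\[
Xe=0\qquad\text{and}\qquad Yp=0 .
\]

By \eqref{hperp}, $Y=y\wedge v$ with $0\neq y\perp v$. So $Y$ is a nonzero multiple of a
quarter turn on $\operatorname{span}\{y,v\}$, and its kernel is $\{y,v\}^\perp$. If
$Ye=0$, then $e\perp v$. Otherwise $Ye$ and $Y^2e$ form a basis of
$\operatorname{span}\{y,v\}$. As $X$ kills $e$ and commutes with $Y$, it kills both of
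them, so $Xv=0$. By \eqref{hperp} again, $X=x\wedge p$ with $0\neq x\perp p$, and now
$Xe=0$ gives $e\perp p$.

(ii) If $p\perp e$, choose a $2$--plane $Q\subset p^\perp$ containing $v$ and $e$, and
then a $2$--plane $P\subset Q^\perp$ containing $p$. If $v\perp e$, choose first
$P\subset v^\perp$ containing $p$ and $e$, and then $Q\subset P^\perp$ containing $v$.

(iii) For a unit quaternion $p$, the map
$u\mapsto\operatorname{Re}(u)\,e+p\operatorname{Im}(u)$ is a linear isometry from $\Hq$
onto $p^\perp\subset\R^5$. Hence
\[
(p,u)\longmapsto\bigl(p,\ \operatorname{Re}(u)\,e+p\operatorname{Im}(u)\bigr)
\]
embeds $S^3\times S^3$ in $M$ with image $Z_1$. It takes
$\{\operatorname{Re}u=0\}=S^3\times S^2$ onto $N$. The diffeomorphism
$(p,v)\mapsto(v,p)$ exchanges $Z_1$ and $Z_2$.
\end{proof}

Every point of a totally geodesic flat torus carries a plane of zero curvature. So the
zero locus is exactly $Z_1\cup Z_2$, which has measure zero, and it is the union of the
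tori $T_{P,Q}$. This proves the first assertion of Theorem \ref{main} and part (ii).

\rk{Remark} Proposition \ref{sym}(iii) used only nonnegative curvature and the
symmetries in Proposition \ref{sym}(i). Thus no nonnegatively curved metric with those
symmetries has a smaller zero locus.

\section{The isometry group of $M$}

Together with Proposition \ref{sym}(ii), the following gives Theorem \ref{main}(i).

\begin{prop}
The identity component $L$ of the isometry group of $M$ is $K$.
\end{prop}

\begin{proof}
We know that $K\subset L$. The flow of a Killing field preserves the zero locus, which
coincides with $Z_i$ near each point of $Z_i\setminus N$. So the field is tangent to
$Z_i$ at those points, and by continuity at all points of $Z_i$. Hence $L$ preserves
$Z_1$, $Z_2$ and $N$.

For $m=(p,v)\in N$, apply Proposition \ref{metric}(iii) to $X=\frac12\,e\wedge v$, for
which $X_e=0$ and $X_p=X$, and to $X=e\wedge p$, for which $X_e=X_p=0$. This gives
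geodesics
\[
\gamma^1_m(t)=(p,\ \cos t\;v+\sin t\;e)\in Z_1,\qquad
\gamma^2_m(t)=(\cos t\;p+\sin t\;e,\ v)\in Z_2,
\]
with initial velocities $\nu_1=(0,e)$ and $\nu_2=(e,0)$. The reflection in $\Hq$ is an
isometry that fixes $N$ pointwise and reverses $\nu_i$. So $\nu_i$ spans the normal line
of $N$ in $Z_i$. Its length is constant, because $K$ preserves $\nu_i$ and is transitive
on $N$. Since $L$ is connected, each $f\in L$ therefore preserves the fields $\nu_1$ and
$\nu_2$, and so $f\circ\gamma^i_m=\gamma^i_{f(m)}$. Taking $t=\pi/2$, we find for
$(p,v)\in N$ that
\begin{equation}\label{ends}
f(p,v)=(p',v')\quad\Longrightarrow\quad f(p,e)=(p',e)\ \text{ and }\ f(e,v)=(e,v').
\end{equation}

In particular, $L$ preserves the two $3$--spheres $\{(p,e)\}$ and $\{(e,v)\}$ in $M$.
Their metrics are $SO(4)$--invariant, hence multiples of the standard one. So $f$ acts
on them by matrices $R,S\in O(4)$ that depend continuously on $f$, and \eqref{ends}
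says that $f(p,v)=(Rp,Sv)$ on $N$. Thus $Rp\perp Sv$ whenever $p\perp v$. This makes
every $v\in\Hq$ an eigenvector of $R^{-1}S$, so $S=\pm R$. As $L$ is connected,
$S=R\in K$.

Now $R^{-1}f\in L$ fixes $N$ pointwise and fixes $\nu_1$ and $\nu_2$, which span the
normal space of $N$ in $M$. By (c) it is the identity, so $f=R\in K$.
\end{proof}

\end{document}
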